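\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Large deviations for adjacent levels of discrete $\beta$-corners processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
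Two adjacent levels of a discrete $\beta$-corners process cut the line into an interlacing pattern of intervals. We prove a large deviation principle of speed $N$ for this pattern, for every $\beta>0$ and with no regularity assumption on the top level. The rate function is explicit and is built from the entropy of lozenge tilings. We then determine the macroscopic behavior of the two-level measures of Dimitrov and Knizel when each level has its own potential, a case that they left open. The sum of the potentials fixes the particle density and their difference fixes the pattern. Beyond an explicit threshold, particles of the two levels separate from each other and leave the support of the equilibrium measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

\subsection{Preface}
This paper concerns the relative position of two adjacent levels of a discrete $\beta$-corners process, and the way it changes when the two levels feel different external potentials.

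Fix $\theta=\beta/2>0$. A \emph{row} is a tuple of real numbers $\ell=(\ell_1>\dots>\ell_n)$ with $\ell_i-\ell_{i+1}\in\theta+\mathbb Z_{\ge0}$. A tuple $m=(m_1,\dots,m_{n-1})$ \emph{interlaces} with $\ell$ if
$$m_i\in I_i:=\{\ell_{i+1}+\theta,\ \ell_{i+1}+\theta+1,\ \dots,\ \ell_i\}\qquad\text{for } i=1,\dots,n-1.$$
Write $\Delta(\ell)=\prod_{i<j}(\ell_i-\ell_j)$, and for $x\in I_i$ set
\begin{equation}\label{omega}
\omega_\ell(x)=\prod_{j\le i}\varphi(\ell_j-x)\prod_{j>i}\varphi(x-\ell_j-\theta),\qquad \varphi(d)=\frac{\Gamma(d+\theta)}{\Gamma(d+1)}.
\end{equation}
Dimitrov and Knizel \cite{DK} introduced probability measures on interlacing pairs, which after cancelling Gamma functions read
\begin{equation}\label{PN}
\PP_N(\ell,m)\propto\Delta(\ell)\Delta(m)\prod_{i=1}^{N-1}\omega_\ell(m_i)\cdot\prod_{i=1}^Ne^{-NV^t(\ell_i/N)}\prod_{i=1}^{N-1}e^{-NV^b(m_i/N)}.
\end{equation}
Here $\ell_i=\lambda_i+(N-i)\theta$ for integers $M_N\ge\lambda_1\ge\dots\ge\lambda_N\ge0$. When $V^b=0$, the row $\ell$ is a discrete $\beta$-ensemble in the sense of Borodin, Gorin and Guionnet \cite{BGG}, and the conditional law of $m$ is the branching kernel of the Jack polynomials,
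\begin{equation}\label{kernel}
K_\ell(m)\propto\Delta(m)\prod_{i}\omega_\ell(m_i).
\end{equation}
Iterating this kernel produces the discrete $\beta$-corners process.

The loop equations of \cite{DK} allow two potentials, but all the limit theorems there take $V^b=0$. They describe the Gaussian fluctuations of the difference of the two levels for analytic $V^t$ with one band. In \cite[Section 1.1]{DK} the authors ask how the interplay of the two potentials affects the asymptotics. The part of $V^b$ that cannot be absorbed into $V^t$ changes probabilities by factors $e^{O(N)}$. To answer the question one therefore needs the large deviations of \eqref{kernel} at speed $N$, and one needs them for atypical top rows as well.

Let us describe the closest earlier work. The typical behavior of \eqref{kernel} at $\theta=1$ is given by a quantized Markov--Krein correspondence, see Goel and Yao \cite{GY} and also Bufetov and Gorin \cite{BuG}. Gorin and Huang \cite{GH} treat one step from a deterministic row for all $\theta$. They allow analytic weights, and under further technical assumptions they find the mean and the Gaussian fluctuations. Guionnet and Huang \cite{GuH} prove a large deviation principle of speed $N^2$ for order $N$ steps of the dual $\theta$-Bernoulli walks. They discovered that for every $\theta$ it is governed by the lozenge entropy of Cohn, Kenyon and Propp \cite{CKP}. A single step is invisible at that speed. Das and Dimitrov \cite{DD} found the large deviations of the rightmost particle of one level. In the continuous setting one step is encoded by Dirichlet weights, whose large deviations were studied by Gamboa and Rouault \cite{GR}. That approach rests on independent Gamma variables, and we use nothing of this kind.

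\subsection{Main results}\label{S12}
We encode a pair $(\ell,m)$ at scale $N$ by the functions
\begin{equation}\label{uxi}
u_\ell(x)=\sum_i\one\{\ell_i\le Nx<\ell_i+\theta\},\qquad \xi_N(x)=\sum_i\one\{m_i\le Nx<\ell_i\}.
\end{equation}
Note that $u_\ell+\xi_N\le1$, and that $\int g'\xi_N=\sum_{i<n}[g(\ell_i/N)-g(m_i/N)]$ for $g\in C^1$. Thus $\xi_N$ records the difference of the two levels. Fix $R>0$ and let $\cX$ be the space of measurable functions from $[0,R]$ to $[0,1]$, with the weak topology induced by $L^1=L^1[0,R]$. It is compact and metrizable.

The answers involve the Lobachevsky function $L(t)=-\int_0^t\log|2\sin s|\,ds$. For $u\in[0,1]$, $\xi\in[0,1-u]$ and $y\in\R$ define
\begin{equation}\label{local}
\begin{gathered}
\sigma(u,\xi)=\frac{L(\pi u)+L(\pi\xi)+L(\pi(1-u-\xi))}{\pi},\\
p(u,y)=-\frac1\pi\arg\big(1-e^{y+\ii\pi u}\big),\qquad f(u,y)=\int_{-\infty}^yp(u,s)\,ds,
\end{gathered}
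\end{equation}
with the convention $p(0,y)=\one\{y>0\}$. We write $Hu(x)=\mathrm{p.v.}\int u(y)(x-y)^{-1}dy$.

\medskip\noindent{\bf Assumption 1.} For each $N$ we are given a row $\ell$ in $[0,NR-\theta]$, with any number of particles. As $N\to\infty$, $u_\ell\to u$ in $\cX$, and the sets $\{\ell_i/N\}$ converge to a compact set $S$ in the Hausdorff metric.

\medskip
Every sequence of rows in $[0,NR-\theta]$ satisfies Assumption 1 along a subsequence. Let $a=\min S$ and $b=\max S$, and call the components of $[a,b]\setminus S$ \emph{holes}. Let $\cA$ be the set of $\xi\in\cX$ that vanish outside $[a,b]$, satisfy $\xi\le1-u$, and on each hole $(c,d)$ equal $\one_{(y,d)}$ for some $y\in[c,d]$. For $\xi\in\cA$ put
\begin{equation}\label{energy}
\cE(\xi)=\int_a^b\big[\xi(x)Hu(x)-\sigma(u(x),\xi(x))\big]dx,\qquad \cE_0=\min_{\cA}\cE.
\end{equation}

\begin{theorem}\label{T1}
Let $\theta>0$, suppose that Assumption 1 holds, and let $m$ have law $K_\ell$. Then $\xi_N$ satisfies a large deviation principle in $\cX$ with speed $N$. The rate function is $\cE-\cE_0$ on $\cA$ and is infinite elsewhere.
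\end{theorem}

The rate function depends on $\theta$ only through $u$, and it does not depend on the microscopic arrangement of the top row. The second fact is not obvious, since each $m_i$ interacts with its neighbors at order one.

We now turn to the measures \eqref{PN}.

\medskip\noindent{\bf Assumption 2.} We have $M_N=N\mathtt M+O(1)$ for some $\mathtt M>0$, and $V^t,V^b\in C^1[0,R]$ with $R=\mathtt M+\theta+1$.

\medskip
Put $V=V^t+V^b$. The \emph{equilibrium measure} $\mu$ is the unique maximizer of
\begin{equation}\label{IV}
\theta\iint\log|x-y|\,\mu(x)\mu(y)\,dx\,dy-\int V(x)\mu(x)\,dx
\end{equation}
among probability densities on $[0,\mathtt M+\theta]$ bounded by $\theta^{-1}$, see \cite[Theorem 5.3]{BGG}. In this setting we write $u=\theta\mu$, and $E=\{0<u<1\}$ for the union of the bands.

\begin{theorem}\label{T2}
Suppose that Assumption 2 holds and let $D=\frac12(V^b-V^t)'$. Under $\PP_N$ the function $\xi_N\one_E$ satisfies a large deviation principle in $\cX$ with speed $N$. The rate function is
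\begin{equation}\label{rateE}
\int_E\big[f(u,D)-\xi D-\sigma(u,\xi)\big]dx\qquad\text{if }\xi\le(1-u)\one_E,
\end{equation}
and is infinite otherwise. In particular, on $E$ we have the weak convergence in probability
$$\xi_N(x)\longrightarrow-\frac1\pi\arg\Big(1-\exp\Big[\tfrac12(V^b-V^t)'(x)+\ii\pi\theta\mu(x)\Big]\Big).$$
\end{theorem}

Theorem \ref{T2} requires no analyticity and no information on the number of bands or on their edges. It shows that inside the bands the pattern depends smoothly on $D$. At the edge there is a phase transition. Let $e_0=\max\operatorname{supp}\mu$, $e_1=\mathtt M+\theta$ and $U(x)=\int\log|x-y|\,u(y)\,dy$, and set
$$W^{t}=V^{t}-U-(V^{t}-U)(e_0),\qquad W^{b}=V^{b}-U-(V^{b}-U)(e_0),\qquad\Phi=W^t+W^b.$$
The function $\Phi$ is the usual effective potential. We impose the usual off-criticality condition on it, which involves only $V$.

\medskip\noindent{\bf Assumption 3.} We have $e_0<e_1$ and $\Phi>0$ on $(e_0,e_1]$.

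\medskip
Let $\cY$ be the space of sequences $y_1\ge x_1\ge y_2\ge x_2\ge\cdots$ in $[0,R]$ with the product topology. If all entries lie in $[e_0,e_1]$, put
\begin{equation}\label{T}
T=\sum_{j\ge1}\big[W^t(y_j)+W^b(x_j)\big]=\sum_{j\ge1}\int_{x_j}^{y_j}(W^t)'+\sum_{j\ge1}\Phi(x_j),
\end{equation}
and otherwise put $T=\infty$. The function $U$ is continuous and increasing on $[e_0,e_1]$, so $(W^t)'$ is integrable there. Hence the first series on the right converges absolutely and is uniformly bounded, while the second has non-negative terms.

\begin{theorem}\label{T3}
Suppose that Assumptions 2 and 3 hold. Under $\PP_N$ the sequence $N^{-1}(\ell_1,m_1,\ell_2,m_2,\dots)$, completed by zeros, satisfies a large deviation principle in $\cY$ with speed $N$ and rate function $T-\min T$. In particular:
\begin{enumerate}
\item If $W^t(y)+W^b(x)>0$ whenever $e_0\le x\le y\le e_1$ and $y\ne e_0$, then $\ell_1/N\to e_0$ in probability.
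\item If $W^t(y)+W^b(x)<0$ for some $e_0\le x\le y\le e_1$, then there is $\varepsilon>0$ such that $\PP_N(\ell_1/N>e_0+\varepsilon)\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that a band ends at $e_0$ and that $Hu$ is continuous there. Then $2Hu(e_0)=V'(e_0)$ by \eqref{EL} below, so $(W^t)'(e_0)=-D(e_0)$. Taking $x=e_0$ in (2), we see that $\ell_1$ leaves the support as soon as $(V^b)'(e_0)>(V^t)'(e_0)$. For linear $V^b$ this is a discrete counterpart of the transition caused by a rank one external source \cite{BBP,BW}. For nonlinear $V^b$ arbitrarily many particles can leave, see Section \ref{S62}.
\end{remark}

\begin{remark}
These results answer the question of \cite{DK} at the level of laws of large numbers and large deviations. We do not prove a central limit theorem for $V^b\neq0$, and we do not treat potentials on a growing number of levels.
\end{remark}

\subsection{Methods}
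The only exact formula used in the proof of Theorem \ref{T1} is the following one.

\begin{proposition}\label{Pmean}
Let $\ell$ be a row with $n$ particles and $P(z)=\prod_{j=1}^n(z-\ell_j)$. Then
\begin{equation}\label{mean}
\E_{K_\ell}\Big[\prod_{i=1}^{n-1}(z-m_i)\Big]=\frac{P(z)-P(z-\theta)}{n\theta}.
\end{equation}
\end{proposition}

This is a loop equation for one step, of the type studied in \cite{GH}, and we claim no novelty for it. It concerns a mean and contains no potential, so at first sight it says nothing about rare events. The new point is to apply it to all the \emph{sub-rows} of $\ell$.

We first show that cutting a row into finitely many blocks changes the weights only by polynomial factors, provided that each block is placed in the field created by the others. It follows that every subsequential limit of the free energy is the integral of a local function. Next, removing the outside of a block has the same effect as applying an external field to it. As the ends of the block move, the value of this field at a given point ranges over a dense set of real numbers. In this way \eqref{mean} determines the local function for all values of the field.

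\subsection{Structure of the paper}
Section \ref{S2} contains the proof of Proposition \ref{Pmean} and the cutting estimate. In Section \ref{S3} we compute the limiting free energy, and in Section \ref{S4} we deduce Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S5}. Section \ref{S6} contains examples.

\subsection{Notation}
We write $\ii=\sqrt{-1}$ and take arguments in $(-\pi,\pi]$. All large deviation principles have speed $N$, and \cite{DZ} is our reference for the general theory. For a set $B$ we write $u_B=u\one_B$. For bounded compactly supported $g$ we put $G_g(z)=\int g(y)(z-y)^{-1}dy$. We use the classical facts \cite[Chapter 5]{Tit}
\begin{equation}\label{Hilbert}
\|Hg\|_2=\pi\|g\|_2,\qquad\lim_{\eta\downarrow0}G_g(x+\ii\eta)=Hg(x)-\ii\pi g(x)\quad\text{for a.e. }x.
\end{equation}

\section{Properties of the branching kernel}\label{S2}

\subsection{Proof of Proposition \ref{Pmean}}
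Both sides of \eqref{mean} are monic of degree $n-1$. We show that each of them, call it $Q$, satisfies
\begin{equation}\label{orth}
\sum_{x\in I_i}\omega_\ell(x)Q(x)=0\qquad\text{for }i=1,\dots,n-1.
\end{equation}
Their difference then has degree at most $n-2$ and has a zero in the convex hull of each $I_i$. These hulls are disjoint, so the difference vanishes.

For the left side of \eqref{mean}, the sum in \eqref{orth} is a multiple of
$$\sum_{x\in I_i}\sum_m\Delta(x,m_1,\dots,m_{n-1})\,\omega_\ell(x)\prod_j\omega_\ell(m_j).$$
This vanishes by antisymmetry in $x$ and $m_i$. For the right side, \eqref{omega} gives
$$\omega_\ell(x)P(x-\theta)=\omega_\ell(x-1)P(x-1)\qquad\text{if }x,x-1\in I_i.$$
Also $P(x-\theta)$ vanishes at the smallest point of $I_i$, and $P(x)$ vanishes at the largest. So the sum telescopes to zero. \qed

\medskip
Replace $z$ by $Nz$ in \eqref{mean} and divide by $\prod_{i<n}(Nz-\ell_i)$. In terms of \eqref{uxi} the result is
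\begin{equation}\label{mean2}
\E_{K_\ell}\big[e^{G_{\xi_N}(z)}\big]=\frac{(z-\ell_n/N)\big(1-e^{-G_{u_\ell}(z)}\big)}{\int u_\ell},\qquad\operatorname{Im}z>0.
\end{equation}

\subsection{Cutting a row}
Let $\psi_\ell(m)=K_\ell(m)/K_\ell(\ell_1,\dots,\ell_{n-1})$. Choose indices $1=n_0<n_1<\dots<n_r=n$. For $k=1,\dots,r$ define
$$\ell^k=(\ell_{n_{k-1}},\dots,\ell_{n_k}),\qquad m^k=(m_{n_{k-1}},\dots,m_{n_k-1}),\qquad L_k=\ell_{n_{k-1}}-\ell_{n_k},$$
$$B_k^N=[\ell_{n_k}/N,\ \ell_{n_{k-1}}/N],\qquad F_k^N=H(u_\ell-u_{\ell^k}).$$
Then $m$ interlaces with $\ell$ if and only if each $m^k$ interlaces with $\ell^k$.

\begin{lemma}\label{Lcut}
For every $m$ that interlaces with $\ell$,
$$\Big|\log\psi_\ell(m)-\sum_{k=1}^r\Big[\log\psi_{\ell^k}(m^k)-N\int_{B_k^N}\xi_NF_k^N\Big]\Big|\le4\sum_{k=1}^r\log(L_k/\theta).$$
\end{lemma}

\begin{proof}
If $i<j$ and $m_i,m_j$ lie in different blocks, we write
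$$m_i-m_j=X_{ij}\,\frac{(m_i-\ell_j)(\ell_i-m_j)}{\ell_i-\ell_j},\qquad\text{where}\quad\log X_{ij}=\int_{m_i}^{\ell_i}\!\int_{m_j}^{\ell_j}\frac{dy\,dx}{(x-y)^2}.$$
Collecting the factors that depend on each $m_i$ gives
$$\frac{\psi_\ell(m)}{\prod_k\psi_{\ell^k}(m^k)}=\prod X_{ij}\cdot\prod_k\ \prod_{n_{k-1}\le i<n_k}\frac{g_k(m_i)\,v_k(m_i)}{g_k(\ell_i)\,v_k(\ell_i)},$$
where
$$g_k(x)=\prod_{j<n_{k-1}}\frac{\Gamma(\ell_j-x+\theta)}{\Gamma(\ell_j-x)}\prod_{j>n_k}\frac{\Gamma(x-\ell_j+1)}{\Gamma(x-\ell_j+1-\theta)},\qquad v_k(x)=\frac{x-\ell_{n_k}}{x-\ell_n}.$$

Fix $k$. The intervals $[m_i,\ell_i]$ of block $k$ are disjoint and lie in $J_k=[\ell_{n_k}+\theta,\ell_{n_k}+L_k]$. Those of later blocks lie in $(-\infty,\ell_{n_k}]$. So the sum of $\log X_{ij}$ over $i$ in block $k$ lies in $[0,\log(L_k/\theta)]$. Since $0\le(\log v_k)'(x)\le(x-\ell_{n_k})^{-1}$ on $J_k$, the factors $v_k$ also contribute at most $\log(L_k/\theta)$ in absolute value.

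Finally, for $x-1,x\in J_k$ we have
$$\frac{g_k(x-1)}{g_k(x)}=\prod_{j\notin[n_{k-1},n_k]}\frac{x-\ell_j-\theta}{x-\ell_j}=e^{-F_k^N(x/N)}.$$
Thus the factors $g_k$ contribute a Riemann sum for $-N\int_{B_k^N}\xi_NF_k^N$. The error is at most the total variation of $x\mapsto F_k^N(x/N)$ on $J_k$. The derivative of this function is bounded in absolute value by $(x-\ell_{n_k})^{-1}+(\ell_{n_{k-1}}+\theta-x)^{-1}$, so the variation is at most $2\log(L_k/\theta)$.
\end{proof}

\begin{corollary}\label{Cdilute}
There is $C=C(\theta)$ such that $K_\ell(m)\ge\exp\big(-C\sqrt{n(\ell_1-\ell_n)}\big)$ for every row $\ell$ with $n\ge2$ particles and every interlacing $m$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{Lcut} with a cut at every particle. Each $\ell^k$ has two particles and $L_k\ge\theta$, so $|\log\psi_{\ell^k}|\le C\log(2+L_k)\le C'\sqrt{L_k}$. By \eqref{Hilbert} and the Cauchy--Schwarz inequality,
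$$N\sum_k\int_{B_k^N}|Hu_\ell|\le\pi\sqrt{\theta n(\ell_1-\ell_n)},\qquad N\int_{B_k^N}|Hu_{\ell^k}|\le\pi\sqrt{2\theta L_k}.$$
As $\sum_k\sqrt{L_k}\le\sqrt{n(\ell_1-\ell_n)}$, we obtain $|\log\psi_\ell(m)|\le C\sqrt{n(\ell_1-\ell_n)}$. The number of interlacing tuples is at most $\prod_k(1+L_k)$, whose logarithm obeys the same bound.
\end{proof}

\subsection{The local functions}
For $0<u<1$, the triangle with vertices $0$, $1$ and $e^{y+\ii\pi u}$ has angles $\pi u$, $\pi p$ and $\pi(1-u-p)$, where $p=p(u,y)$. Hence $p(u,\cdot)$ is an increasing bijection from $\R$ to $(0,1-u)$. By the law of sines its inverse is
\begin{equation}\label{inverse}
\xi\longmapsto\log\frac{\sin\pi\xi}{\sin\pi(1-u-\xi)}=-\partial_\xi\sigma(u,\xi).
\end{equation}
Since $\sigma(u,0)=0$, it follows that for $y\in\R$ and $0\le\xi\le1-u$
\begin{equation}\label{dual}
f(u,y)=\max_{0\le\zeta\le1-u}[\zeta y+\sigma(u,\zeta)],\qquad-\sigma(u,\xi)=\sup_{s\in\R}[\xi s-f(u,s)].
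\end{equation}
The maximum is attained only at $\zeta=p(u,y)$. Both formulas in \eqref{dual} also hold for $u\in\{0,1\}$, where $\sigma=0$, $f(0,y)=y_+$ and $f(1,y)=0$.

\section{The limiting free energy}\label{S3}
In Sections \ref{S3} and \ref{S4} we suppose that Assumption 1 holds and that $a<b$, since Theorem \ref{T1} is trivial when $a=b$. Because $\cX$ is compact and metrizable, every subsequence has a further subsequence along which $\xi_N$ satisfies a large deviation principle with some rate function $J$ \cite[Lemma 4.1.23]{DZ}. It suffices to identify $J$, and we work along such a subsequence. By Varadhan's lemma, for $h\in L^1$
\begin{equation}\label{Lambda}
\Lambda(h):=\lim_{N\to\infty}\frac1N\log\E_{K_\ell}\big[e^{N\int h\xi_N}\big]=\max_{\xi\in\cX}\Big[\int h\xi-J(\xi)\Big].
\end{equation}
The functional $\Lambda$ is convex, non-decreasing and $1$-Lipschitz on $L^1$, and $\Lambda(0)=0$.

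\begin{proposition}\label{Pfree}
For every $h\in L^1$,
\begin{equation}\label{free}
\begin{split}
\Lambda(h)={}&\int_S\big[f(u,h-Hu)-f(u,-Hu)\big]dx\\
&+\sum_{\text{holes }(c,d)}\Big[\max_{c\le y\le d}\int_y^d(h-Hu)-\max_{c\le y\le d}\int_y^d(-Hu)\Big].
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The proof has five steps.

\step{1} We first relate $\Lambda$ to sub-rows. Cut $\ell$ into a fixed number of blocks so that each $B_k^N$ converges to an interval $B_k$, possibly a point. Any finite partition of $[a,b]$ by points of $S$ arises in this way. For an interval $B$ put $F_B=Hu-Hu_B$. The functions $F_k^N$ converge to $F_{B_k}$ at interior points of $B_k$, and they are bounded in $L^2$ by \eqref{Hilbert}. Hence $\int_{B_k^N}|F_k^N-F_{B_k}|\to0$.

Let $\Lambda_N^k(g)=N^{-1}\log\E_{K_{\ell^k}}[e^{N\int g\xi_N}]$, where $\xi_N$ is now built from $(\ell^k,m^k)$. Lemma \ref{Lcut} gives
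\begin{equation}\label{split}
\Lambda(h)=\lim_{N\to\infty}\sum_k\big[\Lambda_N^k(h-F_{B_k})-\Lambda_N^k(-F_{B_k})\big].
\end{equation}
Changing $g$ outside $B_k$ changes $\Lambda_N^k(g)$ by $o(1)$. Applying \eqref{split} to functions supported on one block, we find that for $h,g\in L^1$
\begin{equation}\label{add}
\Lambda(h)=\sum_k\Lambda(h\one_{B_k}),
\end{equation}
\begin{equation}\label{subrow}
\lim_{N\to\infty}\Lambda_N^k(g)=\Lambda\big((F_{B_k}+g)\one_{B_k}\big)-\Lambda\big(F_{B_k}\one_{B_k}\big).
\end{equation}

If $(c,d)$ is a hole, we may take as one block the two consecutive particles on either side of its midpoint. They converge to $c$ and $d$ after rescaling, and $F_{[c,d]}=Hu$. Corollary \ref{Cdilute} with $n=2$ gives $\Lambda_N^k(g)\to\max_y\int_y^dg$. By \eqref{split}, $\Lambda(h\one_{(c,d)})$ is the corresponding summand in \eqref{free}. Splitting off finitely many holes with \eqref{add} and using the Lipschitz property, we obtain
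\begin{equation}\label{holes}
\Lambda(h)=\Lambda(h\one_S)+\sum_{\text{holes }(c,d)}\Lambda(h\one_{(c,d)}).
\end{equation}

\step{2} We show that $\Lambda(h\one_S)$ is an integral functional. This type of argument is familiar from the calculus of variations \cite{BDM}. For measurable $A\subset S$ we claim that
$$\Lambda(h\one_S)=\Lambda(h\one_A)+\Lambda(h\one_{S\setminus A}).$$
Suppose first that $A$ is the intersection of $S$ with a finite union of intervals. The ends of the intervals can be moved into $S$ while changing $A$ by a null set, and then \eqref{add} applies. The general case follows by approximation and the Lipschitz property.

Consequently, for each rational $t$ the map $A\mapsto\Lambda(t\one_A)$ is additive and bounded by $|t||A|$. It therefore has a density $q(\cdot,t)$ on $S$. Convexity, monotonicity and the Lipschitz bound in $t$ amount to countably many linear inequalities. They hold for every $A$, and so they hold for the densities almost everywhere. Thus for a.e.\ $x\in S$ the function $q(x,\cdot)$ extends to a convex function on $\R$, with slopes in $[0,1]$ and $q(x,0)=0$. Approximating $h$ by simple functions with rational values gives
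\begin{equation}\label{rep}
\Lambda(h\one_S)=\int_Sq(x,h(x))\,dx.
\end{equation}
It remains to prove that for a.e.\ $x\in S$
\begin{equation}\label{goal}
t\longmapsto q(x,t)-f\big(u(x),t-Hu(x)\big)\quad\text{is constant.}
\end{equation}

\step{3} Let $B=[c,d]$ with $c,d\in S$ and $\int_Bu>0$. For $x\in B\cap S$, let $\alpha_-(x)\le\alpha_+(x)$ be the one-sided derivatives of $q(x,\cdot)$ at $F_B(x)$. We prove that
\begin{equation}\label{subgrad}
\alpha_-(x)\le p\big(u(x),-Hu_B(x)\big)\le\alpha_+(x)\qquad\text{for a.e. }x\in B\text{ with }u(x)>0.
\end{equation}
Set $\alpha_-=0$ and $\alpha_+=1$ on $B\setminus S$, and $\alpha_\pm=0$ outside $B$. Fix $z=x+\ii\eta$ with $\eta>0$. Let $\Pi_z(y)=\pi^{-1}\eta/((x-y)^2+\eta^2)$, so that $\operatorname{Im}G_\xi(z)=-\pi\int\Pi_z\xi$.

Consider a block $\ell^k$ with $B_k=B$, and let $g=\Pi_z\one_{B\cap S}$. By \eqref{subrow}, \eqref{holes} and \eqref{rep},
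$$\lim_{N\to\infty}\Lambda_N^k(tg)=\int_{B\cap S}\big[q(y,F_B(y)+tg(y))-q(y,F_B(y))\big]dy.$$
The one-sided derivatives of the right side at $t=0$ are $\int g\alpha_\pm$. By the exponential Chebyshev inequality, for each $\varepsilon>0$ the event
$$\int\Pi_z\alpha_--\varepsilon\le\int\Pi_z\xi_N\le\int\Pi_z\alpha_++\varepsilon$$
has $K_{\ell^k}$-probability tending to one. The variables $e^{G_{\xi_N}(z)}$ are uniformly bounded. So their distance to the closed sector
$$\Big\{re^{-\ii\pi s}:\ r\ge0,\ \int\Pi_z\alpha_-\le s\le\int\Pi_z\alpha_+\Big\}$$
tends to zero in mean. This sector has opening less than $\pi$. It is therefore convex and contains the limit of the expectations. By \eqref{mean2} that limit is a positive multiple of $(z-c)(1-e^{-G_{u_B}(z)})$. The first factor lies in the open upper half-plane. The second lies in the open lower half-plane, because $-\operatorname{Im}G_{u_B}(z)\in(0,\pi)$. We conclude that
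$$\int\Pi_z\alpha_-\le-\frac1\pi\Big[\arg(z-c)+\arg\big(1-e^{-G_{u_B}(z)}\big)\Big]\le\int\Pi_z\alpha_+.$$
Now let $\eta\downarrow0$. For $x>c$ we have $\arg(z-c)\to0$, and \eqref{Hilbert} gives \eqref{subgrad}.

\step{4} We prove \eqref{goal} where $u>0$. Let $S_0$ be a countable dense subset of $S$. For a.e.\ $x\in(a,b)$ with $u(x)>0$, the following hold: $x$ is a Lebesgue point of $u$, the value $Hu(x)$ exists, and \eqref{subgrad} holds for all $B=[c,d]$ with $c<x<d$ in $S_0$. Fix such an $x$. Then $p(u(x),t-Hu(x))$ is a subgradient of $q(x,\cdot)$ at each of the points
\begin{equation}\label{fields}
t=F_B(x)=\int_a^c\frac{u(y)}{x-y}\,dy-\int_d^b\frac{u(y)}{y-x}\,dy.
\end{equation}
The right side is continuous in $(c,d)\in[a,x)\times(x,b]$. The two integrals diverge as $c\uparrow x$ and $d\downarrow x$ respectively, because $u$ has positive density on both sides of $x$. So the right side takes every real value. It does not change when $c$ or $d$ crosses a hole. Hence the values \eqref{fields} with $c,d\in S_0$ are dense in $\R$. Since $p(u(x),\cdot)$ is continuous and $q(x,\cdot)$ is convex, we get $\partial_tq(x,t)=p(u(x),t-Hu(x))$ for all $t$.

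\step{5} We prove \eqref{goal} on $S\cap\{u=0\}$, a set that may have positive measure. Let $B$ be the limit of a block, and apply \eqref{subrow} to a constant $g=t$. The integral $\int\xi_N$ ranges from $0$ to $|B|-\int_Bu+o(1)$. By Corollary \ref{Cdilute} each of the two extreme values has probability at least $\exp(-CN(|B|\int_Bu)^{1/2}-o(N))$. Hence
$$\Big|\lim_{N\to\infty}\Lambda_N^k(t)-t_+|B|\Big|\le C(1+|t|)\Big(|B|\int_Bu\Big)^{1/2}.$$
By \eqref{Hilbert} we also have $\int_B|F_B-Hu|\le\pi(|B|\int_Bu)^{1/2}$. Using \eqref{holes} and \eqref{rep} we obtain
$$\Big|\int_{B\cap S}\big[q(x,Hu+t)-q(x,Hu)\big]dx-t_+|B|\Big|\le C'(1+|t|)\Big(|B|\int_Bu\Big)^{1/2}+|t|\,|B\setminus S|.$$
Let $x$ be a density point of $S\cap\{u=0\}$, and take $B=[x,d]$ with $d\downarrow x$ in $S$. The right side is then $o(|B|)$. By Lebesgue's differentiation theorem, for a.e.\ such $x$ we have $q(x,Hu(x)+t)-q(x,Hu(x))=t_+=f(0,t)$ for all rational $t$, and hence for all $t$. This completes the proof of \eqref{goal}.
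\end{proof}

\begin{remark}
The right side of \eqref{free} does not depend on the subsequence, so the limit \eqref{Lambda} exists along the whole sequence. Suppose that $\ell_i=\lambda_i+(N-i)\theta$ for $i=1,\dots,N$. The branching rule for the Jack polynomials $J_\lambda$, recalled in \cite[Section 6.1]{DK}, gives $J_\lambda(e^t,1^{N-1})/J_\lambda(1^N)=\E_{K_\ell}[\exp(t\ell_N+tN\int\xi_N)]$. The function $t-Hu$ increases on each hole, so for every real $t$
$$\lim_{N\to\infty}\frac1N\log\frac{J_\lambda(e^t,1^{N-1})}{J_\lambda(1^N)}=ta+\int_a^b\big[f(u,t-Hu)-f(u,-Hu)\big]dx.$$
This is a Jack counterpart of the rank one asymptotics of Guionnet and Ma\"ida \cite{GM}.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{S4}
By \eqref{dual}, Proposition \ref{Pfree} can be restated as
\begin{equation}\label{relax}
\Lambda(h)=\max_{\xi\in\cA}\Big[\int h\xi-\cE(\xi)\Big]+\cE_0\ \le\ \bar\Lambda(h):=\int_a^bf(u,h-Hu)\,dx+\cE_0.
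\end{equation}
Every limit point of possible values of $\xi_N$ lies in $\cA$, so $J=\infty$ outside $\cA$. We now identify $J$ on $\cA$.

\step{1} For $\xi\in\cA$, \eqref{Lambda} and \eqref{relax} give $J(\xi)\ge\int h\xi-\bar\Lambda(h)$ for all $h\in L^1$. Optimize pointwise over $|h-Hu|\le k$ and let $k\to\infty$. By \eqref{dual} and monotone convergence, $J(\xi)\ge\cE(\xi)-\cE_0$.

\step{2} Call $\xi\in\cA$ \emph{regular} if $\xi\in\{0,1\}$ on $\{u=0\}$, and if $\xi/(1-u)$ is bounded away from $0$ and $1$ on $\{0<u<1\}$. By \eqref{inverse}, such a $\xi$ equals $p(u,y)$ on $[a,b]$ for a bounded function $y$, which we take to be $\pm1$ on $\{u=0\}$. Put $h=Hu+y$. Then $\int h\xi-\cE(\xi)+\cE_0=\bar\Lambda(h)$, so equality holds in \eqref{relax}.

Let $\xi'$ attain the maximum in \eqref{Lambda} for this $h$. For $g\in L^1$ and $t\in\R$,
$$\bar\Lambda(h+tg)\ge\Lambda(h+tg)\ge\Lambda(h)+t\int g\xi'=\bar\Lambda(h)+t\int g\xi'.$$
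By dominated convergence the left side is differentiable at $t=0$, with derivative $\int g\xi$. Hence $\xi'=\xi$, and $J(\xi)=\int h\xi-\Lambda(h)=\cE(\xi)-\cE_0$.

\step{3} For general $\xi\in\cA$ and $k\ge3$ we define a regular $\xi^k$ as follows. On $\{u>0\}$ let $\xi^k=(1-2/k)\xi+(1-u)/k$. On $S\cap\{u=0\}$ let $\xi^k$ be indicator functions that converge weakly to $\xi$. Outside $S$ let $\xi^k=\xi$. Then $\xi^k\to\xi$ in $\cX$. Also $\cE(\xi^k)\to\cE(\xi)$, because $\sigma$ is continuous and $\sigma(0,\cdot)=0$. Since $J$ is lower semicontinuous, Step 2 gives $J(\xi)\le\cE(\xi)-\cE_0$. Together with Step 1 this proves the theorem. \qed

\section{Measures with two potentials}\label{S5}

\subsection{Comparison with one level}
We suppose that Assumption 2 holds. The discrete $\beta$-ensemble with potential $V$ is
$$\PP_N^V(\ell)\propto\prod_{i<j}Q_\theta(\ell_i-\ell_j)\prod_ie^{-NV(\ell_i/N)},\qquad Q_\theta(d)=\frac{\Gamma(d+1)\Gamma(d+\theta)}{\Gamma(d)\Gamma(d+1-\theta)}.$$
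We use two known facts.
\begin{enumerate}
\item[(a)] The sum of $\Delta(\ell)\Delta(m)\prod_i\omega_\ell(m_i)$ over interlacing $m$ equals $\prod_{i<j}Q_\theta(\ell_i-\ell_j)$ times a constant that depends only on $N$ and $\theta$ \cite[Proposition 6.1]{DK}.
\item[(b)] For every Lipschitz $g$ and $\varepsilon>0$ there is $c>0$ such that, for large $N$,
$$\PP_N^V\Big(\Big|\frac1N\sum_ig(\ell_i/N)-\int g\mu\Big|>\varepsilon\Big)\le e^{-cN^2}.$$
See \cite[Corollary 5.7]{BGG} and \cite[Appendix A]{DK}.
\end{enumerate}
By (a),
\begin{equation}\label{tilt}
\PP_N(\ell,m)\propto\PP_N^V(\ell)\,K_\ell(m)\exp\Big(NV^b(\ell_N/N)+N\int(V^b)'\xi_N\Big).
\end{equation}
The exponent is $O(N)$, so $\PP_N(\ell)\le e^{CN}\PP_N^V(\ell)$. By (b) and a diagonal argument there are sets of rows $\cG_N$ such that
\begin{equation}\label{good}
u_\ell\to u=\theta\mu\ \text{ uniformly over }\ell\in\cG_N,\qquad N^{-1}\log\PP_N(\ell\notin\cG_N)\to-\infty.
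\end{equation}

We also need the Euler--Lagrange equation of \eqref{IV}. Perturbing $u$ by bounded functions of mean zero supported on $\{\varepsilon<u<1-\varepsilon\}$ shows that $V-2U$ is a.e.\ constant on $E$. The function $U$ is absolutely continuous with $U'=Hu$, and the derivative of such a function vanishes a.e.\ on a level set. Hence
\begin{equation}\label{EL}
2Hu=V'\quad\text{and}\quad(V^b)'-Hu=D\qquad\text{a.e. on }E.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
Take any sequence of rows $\ell\in\cG_N$, and pass to a subsequence that satisfies Assumption 1. By \eqref{tilt}, Theorem \ref{T1} and Varadhan's lemma, the conditional law of $\xi_N$ given $\ell$ satisfies a large deviation principle. Up to an additive constant, its rate function on $\cA$ is
$$\int_a^b\big[\xi\,(Hu-(V^b)')-\sigma(u,\xi)\big]dx.$$
This is the sum of an integral over $E$ and an integral over its complement. Since $E\subset S$ up to a null set, the conditions defining $\cA$ on these two sets are independent. By the contraction principle, \eqref{dual} and \eqref{EL}, the conditional law of $\xi_N\one_E$ satisfies a large deviation principle with rate function \eqref{rateE}.

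This rate function does not depend on $S$. So the conclusion holds for every sequence of rows in $\cG_N$, without passing to a subsequence. For a closed set we apply it to the rows that maximize the conditional probability, and for an open set to the rows that minimize it. With \eqref{good} this gives the upper and lower bounds under $\PP_N$. By \eqref{dual} the only zero of \eqref{rateE} is $p(u,D)\one_E$. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $\kappa(\varepsilon)$ be the minimum of $\Phi$ on $[e_0+\varepsilon,e_1]$. It is positive by Assumption 3. On a set where $\sum_j\Phi(x_j)$ is bounded, the entries tend to $e_0$ uniformly, so the first series on the right of \eqref{T} is continuous there. It follows that $T$ is lower semicontinuous.

We will use the estimates
$$\log\varphi(d)=(\theta-1)\log(1+d)+O\Big(\frac1{1+d}\Big)\ \ (d\ge0),\qquad\log Q_\theta(d)=2\theta\log d+O\Big(\frac1d\Big)\ \ (d\ge\theta).$$
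Particles of one level are at least $\theta$ apart, so these errors sum to $O(\log N)$ over a level. Suppose that $u_\ell\to u$ and that $x\in[0,NR]$ is at distance at least $\theta$ from each particle in the sum below, which omits $O(1)$ of the $N$ particles. Then
\begin{equation}\label{logsum}
\theta\sum_j\log|x-\ell_j|=\theta N\log N+NU(x/N)+o(N)
\end{equation}
uniformly in $x$. Indeed, replacing the sum by an integral against $u_\ell$ costs $O(\log N)$, and the functions $\log|x/N-\cdot|$ lie in a compact subset of $L^1$.

\step{1} We show that there is $C$ such that for all fixed $k$ and small $\varepsilon>0$
\begin{equation}\label{tail}
\limsup_{N\to\infty}N^{-1}\log\PP_N\big(\ell_k>N(e_0+\varepsilon)\big)\le C-k\kappa(\varepsilon).
\end{equation}
If $j=j_N\to\infty$ and $j/N\to0$ slowly enough, then $\ell_j/N\to e_0$ uniformly over $\cG_N$. Given $\ell\in\cG_N$, delete the parts $\lambda_1,\dots,\lambda_k$ and insert $k$ further copies of $\lambda_j$. Call the resulting row $\ell'$. This operation removes the top $k$ particles, moves $\ell_{k+1},\dots,\ell_j$ up by $k\theta$, and creates $k$ particles at $\ell_j+O(1)$.

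The function $Q_\theta$ increases on $[\theta,\infty)$ by the log-convexity of $\Gamma$. So the move does not decrease the interaction among the particles that are kept. It changes their potential energy by $O(j)=o(N)$. Applying \eqref{logsum} to the removed and the created particles, we get
$$\PP_N^V(\ell')\ge\PP_N^V(\ell)\,e^{Nk\kappa(\varepsilon)-o(N)}\qquad\text{if }\ell\in\cG_N\text{ and }\ell_k>N(e_0+\varepsilon).$$
The map $\ell\mapsto\ell'$ is at most $(M_N+1)^k$-to-one. Summing over $\ell$, and using \eqref{good} and $\PP_N(\ell)\le e^{CN}\PP_N^V(\ell)$, we obtain \eqref{tail}.

\step{2} Fix $k$ and condition on all $\ell_j,m_j$ with $j>k$. We consider only conditions that are compatible with some $\ell\in\cG_N$. In \eqref{PN}, the interaction of the remaining $2k$ particles with each other is $e^{O(\log N)}$. Each of them, at position $x$, interacts with every lower pair $(\ell_j,m_j)$ through one linear factor and one factor $\varphi$. By interlacing and monotonicity of the logarithm, replacing each $m_j$ by $\ell_j$ in these factors costs $e^{O(\log N)}$ in total. The interaction of $x$ with the lower particles is therefore $\exp(\theta\sum_{j>k}\log(x-\ell_j)+O(\log N))$. By \eqref{logsum}, the conditional weight of $y_j=\ell_j/N$ and $x_j=m_j/N$, $j\le k$, is proportional to
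$$\exp\Big(-N\sum_{j\le k}\big[W^t(y_j)+W^b(x_j)\big]+o(N)\Big).$$

Let $c$ be the point of $[e_0,e_1]$ nearest to $\ell_{k+1}/N$. Then $c-\ell_{k+1}/N\to0$ uniformly. There are polynomially many possible tuples, and they form a set at Hausdorff distance $o(1)$ from
$$\cY_{k,c}=\{e_1\ge y_1\ge x_1\ge\dots\ge y_k\ge x_k\ge c\}.$$
Let $F$ be a continuous function on $\cY$ that depends on finitely many coordinates, and take $k$ large enough to include them. Let $c'$ minimize $\Phi$ on $[c,e_1]$, and put
\begin{equation}\label{Theta}
\Theta_{k,c}(F)=\max_{\cY_{k,c}}\Big[F-\sum_{j\le k}\int_{x_j}^{y_j}(W^t)'-\sum_{j\le k}\big(\Phi(x_j)-\Phi(c')\big)\Big].
\end{equation}
The conditional expectation of $e^{NF}$ is then $\exp\big(N[\Theta_{k,c}(F)-\Theta_{k,c}(0)]+o(N)\big)$, uniformly in the condition.

\step{3} We prove that
\begin{equation}\label{Thetalim}
\Theta_{k,c}(F)\to\max_{\cY}(F-T)\qquad\text{as }k\to\infty\text{ and }c\downarrow e_0\text{ jointly}.
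\end{equation}
Note that $\Phi(c')\le\Phi(c)\to0$, and so $c'\to e_0$.

For the lower bound, take a sequence with finite $T$ and fix a large $r$. Keep its first $r$ pairs, raising each entry to $c'$ if it is smaller, and put the other $k-r$ pairs at $c'$. The bracket in \eqref{Theta} then tends to $F-\sum_{j\le r}[W^t(y_j)+W^b(x_j)]$. Now let $r\to\infty$.

For the upper bound, take a maximizer in \eqref{Theta} and fix a small $\delta>0$. Let $r$ be the number of $j$ with $x_j>e_0+\delta$. All the terms $\Phi(x_j)-\Phi(c')$ are non-negative, and for $c$ near $e_0$ the first $r$ of them exceed $\kappa(\delta)/2$. Since $\Theta_{k,c}(F)\ge-\|F\|_\infty$, the number $r$ is bounded independently of $k$ and $c$. Replace all entries in $[e_0,e_0+\delta]$ by $e_0$, and continue the sequence by $e_0$. The resulting element of $\cY$ satisfies
$$F-T\ge\Theta_{k,c}(F)-w_F(\delta)-\int_{e_0}^{e_0+\delta}|(W^t)'|-r\Phi(c'),$$
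where $w_F$ is the modulus of continuity of $F$. Letting $c\downarrow e_0$ and then $\delta\downarrow0$ proves \eqref{Thetalim}.

\step{4} Given $\varepsilon>0$, by \eqref{tail} we can take $k$ so large that the event $\ell_{k+1}>N(e_0+\varepsilon)$ has probability at most $e^{-(2\|F\|_\infty+1)N}$ for large $N$. Combining Steps 2 and 3 with \eqref{good}, and letting $\varepsilon\to0$, we get
$$\lim_{N\to\infty}\frac1N\log\E_{\PP_N}\big[e^{NF}\big]=\max_{\cY}(F-T)+\min_{\cY}T.$$
The functions $F$ that we have used are dense in $C(\cY)$, so this holds for every continuous $F$. The space $\cY$ is compact and $T$ is lower semicontinuous. Bryc's theorem \cite[Theorem 4.4.2]{DZ} now gives the large deviation principle.

In case (1) the constant sequence $e_0$ is the only minimizer of $T$. In case (2) we have $\min T<0$, so the compact set of minimizers is contained in $\{y_1>e_0\}$. This proves the last two assertions. \qed

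\section{Examples}\label{S6}
In this section $\theta\in(0,\pi)$ and $V(x)=\theta X^2/2$, where $X=x-x_0$ and $[x_0-2,x_0+2]\subset(0,e_1)$. The equilibrium measure is the semicircle law $\rho(X)=\frac1{2\pi}\sqrt{4-X^2}$, see \cite[Section 6.2.3]{DK}. For $X>2$ we have $Hu=\theta G$ with $G=\frac12(X-\sqrt{X^2-4})$. Hence $\Phi'=\theta\sqrt{X^2-4}$, and Assumption 3 holds.

\subsection{Linear potential on the lower level}
Let $V^b(x)=\gamma x$ and $V^t=V-V^b$. By Theorem \ref{T2}, the limiting pattern on the band is $p(\theta\rho(X),\gamma-\theta X/2)$. As $X\uparrow2$ it tends to $0$ if $\gamma<\theta$, and to $1$ if $\gamma>\theta$.

Beyond the edge, $(W^t)'=\theta/G-\gamma$ and $(W^b)'=\gamma-\theta G$. If $\gamma\le\theta$, then $W^t$ is strictly increasing and case (1) of Theorem \ref{T3} applies. If $\gamma>\theta$, then $W^b$ is strictly increasing. For sequences with finite $T$ we then have
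$$T=W^t(y_1)+\sum_{j\ge1}\big[W^b(x_j)+W^t(y_{j+1})\big]\ge W^t(y_1),$$
with equality only if $x_1=e_0$. Therefore, in probability,
$$m_1/N\to x_0+2,\qquad\ell_1/N\to\min\big(x_0+\gamma/\theta+\theta/\gamma,\ e_1\big).$$

\subsection{Many detached particles}\label{S62}
Fix $r\ge1$. Let $\chi\ge0$ be a sum of $r$ smooth bumps of height one with disjoint supports in $(e_0+\varepsilon,e_1)$. Put $V^t=V+s\chi$ and $V^b=-s\chi$ with $s>0$. This adds $s\sum_j[\chi(y_j)-\chi(x_j)]$ to $T$. Placing $x_1,\dots,x_r$ at the tops of the bumps and $y_1,\dots,y_r$ at their right ends gives $\min T\le C-rs$. On the other hand, $T\ge-C-(r-1)s$ whenever $x_r\le e_0+\varepsilon$. So for large $s$, with probability tending to one, at least $r$ particles of each level lie beyond $e_0+\varepsilon$. The equilibrium measure and the limiting pattern on the band do not depend on $s$.

\subsection{Comparison with the continuous variance}
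The curvature of the free energy is
\begin{equation}\label{curv}
\partial_y^2f(u,y)=\frac1\pi\cdot\frac{\sin\pi u}{2\cosh y-2\cos\pi u}\ <\ \frac{u}{y^2+\pi^2u^2}\qquad(0<u<1).
\end{equation}
The inequality follows from $2\cosh y-2\ge y^2$, $\sin v<v$ and $v\sin v<2-2\cos v$ for $v=\pi u$. For $V^b=0$, the variance density $\rho^\theta$ computed in \cite[Section 6.2.3]{DK} equals $\theta\,\partial_y^2f(\theta\rho(X),-\theta X/2)$. At this point $\theta$ times the right side of \eqref{curv} equals $\rho(X)$, which is the density for the GOE and GUE \cite{ES}. Thus the inequality $\rho^\theta\le\rho$, noted in \cite{DK} for $\theta\le1$, holds for all $\theta\in(0,\pi)$. The ratio of the two sides of \eqref{curv} tends to one as $(u,y)\to0$, which accounts for the limit $\rho^\theta\to\rho$ as $\theta\to0$ observed there.

\end{document}
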